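\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\newcommand{\uA}{\underline{A}}
\newcommand{\oA}{\overline{A}}

\begin{document}

\title[The Auslander--Buchsbaum duality for higher Auslander algebras]{A short proof of the Auslander--Buchsbaum duality for higher Auslander algebras}
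\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Marczinzik derived an Auslander--Buchsbaum formula for higher Auslander algebras from a duality between the stable and the costable module. We give a short and self-contained proof of their theorem, which uses neither Auslander--Reiten theory nor cluster tilting modules. The duality is read off from one exact sequence. The same argument gives the correct statement for non-basic algebras and applies to modules of finite projective dimension over minimal Auslander--Gorenstein algebras.
\end{abstract}

\maketitle

\section{Introduction}

Over a regular local ring $R$ of dimension $d$ with residue field $k$, the Auslander--Buchsbaum formula
\[
\pdim M+\depth M=d
\]
for a non-zero finitely generated module $M$ reflects a duality. The depth is the first degree in which $\Ext_R^*(k,M)$ is non-zero, the projective dimension is the last degree in which $\Ext_R^*(M,k)$ is non-zero, and $\Ext_R^n(k,M)$ is dual to $\Ext_R^{d-n}(M,k)$. Non-commutative versions of the formula can be found, for example, in \cite{J,WZ}. Cruz and Marczinzik \cite{CM} carried all three facts over to finite-dimensional algebras, and the purpose of this article is to give a simpler proof of their result.

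Let $A$ be a finite-dimensional algebra over a field $K$ and put $D=\Hom_K(-,K)$. The \emph{dominant dimension} $\domdim M$ of a module $M$ is the first degree in which its minimal injective coresolution has a non-projective term, and is infinite if there is no such degree. The algebra $A$ is a \emph{higher Auslander algebra} if $\gldim A=\domdim A<\infty$. These algebras go back to Iyama \cite{Iya}. Choose idempotents $e$ and $f$ such that $\add eA$ and $\add Af$ consist of the projective-injective right and left modules, respectively. The role of the residue field is shared by two right modules, the \emph{stable} module $\uA=A/AfA$ and the \emph{costable} module $\oA=A/AeA$. The following is the main theorem of \cite{CM}.

\begin{thmintro}[see Theorems \ref{thm:dimensions} and \ref{thm:duality}]\label{thm:A}
Let $A$ be a finite-dimensional algebra and $M$ a finitely generated right $A$-module.
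\begin{enumerate}
\item $\domdim M=\inf\{n\geq 0\mid \Ext_A^n(\uA,M)\neq 0\}$.
\item If $\pdim M<\infty$, then $\pdim M=\sup\{n\geq 0\mid \Ext_A^n(M,\oA)\neq 0\}$.
\item Let $A$ be a higher Auslander algebra of global dimension $d$. If $A$ is basic, then for all integers $n$ there are isomorphisms
\[
\Ext_A^n(\uA,M)\cong D\Ext_A^{d-n}(M,\oA),
\]
natural in $M$. For arbitrary $A$ the same holds with $\uA$ replaced by $P/PfA$, where $P$ is a projective generator that depends only on $A$.
\end{enumerate}
\end{thmintro}

This formulation differs from \cite[Theorem A]{CM} in two ways. First, projective-injective modules $M$ need not be excluded. Second, \cite{CM} states (3) with $\uA$ and without mentioning that $A$ is basic. In that generality the multiplicities on the two sides can disagree (Example \ref{ex:nonbasic}). The version above contains every case in which the formula with $\uA$ is true (Remark \ref{rem:sharp}).

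The three parts together give the formula that motivated them.

\begin{corintro}[see Corollary \ref{cor:AB}]
If $A$ is a higher Auslander algebra and $M$ is not projective-injective, then $\pdim M+\domdim M=\gldim A$.
\end{corintro}

The corollary also has proofs that avoid the duality. Chen, Iyengar and Marczinzik \cite{CIM} proved it for minimal Auslander--Gorenstein algebras, and Shen \cite{Sh} recently deduced it from an Auslander--Bridger formula. These arguments compare dimensions and do not give the isomorphisms in (3). The further results of \cite{CM}, on QF-1 algebras, are applications of the corollary and are not treated here.

The substance of Theorem \ref{thm:A} is part (3), and the only earlier proof that we know is the one in \cite{CM}. It writes $A$ as the endomorphism algebra of a cluster tilting module over a second algebra $B$. It then proves $\tau_d(\uA)\cong\oA$ for the higher Auslander--Reiten translate $\tau_d$, using Iyama's higher Auslander--Reiten duality over $B$. Finally it applies that duality over $A$, separately for $n=0$, for $0<n<d$ and for $n=d$.

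Our proof stays in the category of $A$-modules and needs none of these tools. For basic $A$ there is an exact sequence
\[
0\to A\to Q^0\to\cdots\to Q^{d-1}\to DA\to 0
\]
in which all $Q^i$ are projective-injective. As an injective coresolution of $A$, it gives (3) for $n=0$. As a projective resolution of $DA$, it shows that the right hand side of (3) vanishes on injective modules for $n>0$. Dimension shifting then gives all other degrees. The formula $\tau_d(\uA)\cong\oA$ becomes a consequence (Remark \ref{rem:tau}).

The ingredients are classical, and what we contribute is the observation that they suffice. The exact sequence expresses the bijection of Auslander and Reiten \cite[Proposition 5.4]{AR}, in the form used by Iyama and Solberg \cite[Section 4]{IS}. The computation in degree zero is the one behind the Auslander--Reiten formula. Proving a duality in one degree and extending it by dimension shifting is the usual way to establish local duality, see \cite[Section 3.5]{BH} and \cite[Section 2.2]{G}. Part (1) is essentially \cite[Proposition 2.6]{APT}. We prove everything that we use beyond textbook material. Related dualities are the relative Calabi--Yau property of Keller and Reiten \cite{KR} and the duality for modules of finite grade in \cite[Lemma 1.4]{KKMM}. The latter pairs a module with one built from its dualised projective resolution, so to obtain (3) from it one would still have to identify the partner of $\uA$ with $\oA$.

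\section{Preliminaries}

Modules are finitely generated right $A$-modules. We write $\add X$ for the category of direct summands of finite direct sums of copies of $X$. We set $\Ext_A^n=0$ for $n<0$. Infima and suprema are taken in $\{0,1,2,\dots,\infty\}$, so that $\inf\emptyset=\infty$ and $\sup\emptyset=0$. The global dimension of a higher Auslander algebra is at least one, since semisimple algebras have infinite dominant dimension. (For semisimple algebras $\uA=\oA=0$, and there is nothing to prove.) Projective covers, injective hulls and minimal resolutions are used as in \cite{ARS}.

\subsection{The Nakayama functor}
The functor $\nu=D\Hom_A(-,A)$ is an equivalence from the projective to the injective modules. For a projective module $R$ and any module $M$ we have $\Hom_A(R,M)\cong M\otimes_A\Hom_A(R,A)$. By adjunction this gives an isomorphism
\begin{equation}\label{eq:nakayama}
D\Hom_A(M,\nu R)\cong\Hom_A(R,M),
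\end{equation}
natural in $R$ and $M$. Since $\nu(fA)\cong D(Af)$, the functor $\nu$ restricts to an equivalence from $\add fA$ to the category $\add eA$ of projective-injective modules.

\subsection{The stable and the costable module}
For an idempotent $x$ and a module $X$, the submodule $XxA$ is the sum of the images of all maps $xA\to X$.

\begin{lemma}\label{lem:basic}
Let $Q$ be a projective-injective module and $S$ a simple module.
\begin{enumerate}
\item $\Hom_A(\uA,Q)=0$ and $\Hom_A(Q,\oA)=0$.
\item If the injective hull of $S$ is not projective, then $S$ is a quotient of $\uA$. If the projective cover of $S$ is not injective, then $S$ is a quotient of $\oA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every module $X$ we have $\Hom_A(X,\nu(fA))\cong D(Xf)$ and $\Hom_A(eA,X)\cong Xe$. Taking $X=\uA$ and $X=\oA$ gives (1). Taking $X=S$ shows that the hypotheses in (2) imply $Sf=0$ and $Se=0$, respectively. So $S$ is a simple module over the corresponding factor algebra.
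\end{proof}

\section{The duality between the stable and the costable module}

In this section we prove Theorem \ref{thm:A} and then draw its consequences. We begin with the two dimension formulas, which come directly from minimal resolutions.

\begin{theorem}\label{thm:dimensions}
Let $A$ be a finite-dimensional algebra and $M$ an $A$-module.
\begin{enumerate}
\item $\domdim M=\inf\{n\geq 0\mid \Ext_A^n(\uA,M)\neq 0\}$.
\item If $\pdim M<\infty$, then $\pdim M=\sup\{n\geq 0\mid \Ext_A^n(M,\oA)\neq 0\}$. The set on the right is non-empty unless $M$ is projective-injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $I^\bullet$ be the minimal injective coresolution of $M$ and $r=\domdim M$. For $n<r$ we have $\Hom_A(\uA,I^n)=0$ by Lemma \ref{lem:basic}, and hence $\Ext_A^n(\uA,M)=0$. If $r$ is finite, it also follows that $\Ext_A^r(\uA,M)=\Hom_A(\uA,Z)$, where $Z$ is the kernel of $I^r\to I^{r+1}$. By minimality $Z$ contains the socle of $I^r$, and so it contains a simple module whose injective hull is not projective. This simple module is a quotient of $\uA$, whence $\Hom_A(\uA,Z)\neq0$.

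(2) Let $P_\bullet$ be the minimal projective resolution of $M$ and $p=\pdim M$. The groups $\Ext_A^n(M,\oA)$ vanish for $n>p$, which settles the case of projective-injective $M$. For any other $M$ the module $P_p$ is not injective: this is clear if $p=0$, and if $p>0$ the monomorphism $P_p\to P_{p-1}$ would otherwise split. So $P_p$ has a simple quotient $S$ whose projective cover is not injective, and $S$ is a quotient of $\oA$. The functor $\Ext_A^p(M,-)$ is right exact. Thus $\Ext_A^p(M,\oA)$ maps onto $\Ext_A^p(M,S)$, which by minimality is $\Hom_A(P_p,S)\neq0$.
\end{proof}

Next we construct the exact sequence from the introduction. The hypothesis of the lemma holds for every higher Auslander algebra of global dimension $d$.

\begin{lemma}\label{lem:sequence}
Suppose that $\idim A\leq d\leq\domdim A$ for an integer $d\geq1$. Then there is an exact sequence
\begin{equation}\label{eq:sequence}
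0\to A\to Q^0\to\cdots\to Q^{d-1}\to \nu P\to 0,
\end{equation}
where the $Q^i$ are projective-injective and $P$ is a projective generator. If $A$ is basic, one can take $P=A$.
\end{lemma}

\begin{proof}
Let $X$ be an indecomposable projective module that is not injective, and let
\[
0\to X\to I^0\to\cdots\to I^{d-1}\to I^d\to 0
\]
be its minimal injective coresolution. This exact complex is not split. It is also indecomposable, because in any decomposition one summand is zero in the position of $X$, and that summand vanishes by minimality. Now $X,I^0,\dots,I^{d-1}$ are projective, so the complex is a projective resolution of $I^d$. As such, it is the direct sum of a split exact complex and the augmented minimal projective resolutions of the indecomposable summands of $I^d$. Hence $I^d$ is indecomposable, and the complex is its minimal projective resolution. In particular $I^d$ is not projective and determines $X$.

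Thus $X\mapsto I^d$ is an injection, on isomorphism classes, from the indecomposable projective non-injective modules to the indecomposable injective non-projective modules. These two finite sets have the same size, so it is a bijection.

Decompose $A$ into indecomposable modules and add up the above complexes for the non-injective summands. For each injective summand $X$, add two copies of the complex $X\xrightarrow{1}X$, one at the left end and one at the right end. The resulting exact sequence starts with $A$. Its last term is injective and contains every indecomposable injective module as a summand, exactly once if $A$ is basic. So this term has the required form $\nu P$.
\end{proof}

We can now prove part (3) of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:duality}
Let $A$ be a higher Auslander algebra of global dimension $d$, and let $P$ be as in Lemma \ref{lem:sequence}. For all modules $M$ and all integers $n$ there are isomorphisms
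\[
\Ext_A^n(P/PfA,M)\cong D\Ext_A^{d-n}(M,\oA),
\]
natural in $M$. If $A$ is basic and $P=A$, then $P/PfA=\uA$.
\end{theorem}

\begin{proof}
Put $F^n=\Ext_A^n(P/PfA,-)$ and $G^n=D\Ext_A^{d-n}(-,\oA)$. Both functors are zero for $n<0$. We prove $F^n\cong G^n$ for $n\geq0$ by induction.

\emph{Degree zero.} Write the last map of \eqref{eq:sequence} as $\nu u\colon\nu R\to\nu P$, where $R\in\add fA$ and $u\colon R\to P$. Since $\nu(fA)$ is projective and $\nu u$ is surjective, every map $\nu(fA)\to\nu P$ factors through $\nu u$. So every map $fA\to P$ factors through $u$, and the image of $u$ is $PfA$. Using \eqref{eq:sequence} as an injective coresolution of $A$, and then \eqref{eq:nakayama}, we obtain natural isomorphisms
\begin{align*}
D\Ext_A^d(M,A)&\cong D\coker\bigl(\Hom_A(M,\nu R)\to\Hom_A(M,\nu P)\bigr)\\
&\cong\ker\bigl(\Hom_A(P,M)\to\Hom_A(R,M)\bigr)\\
&\cong\Hom_A(P/PfA,M).
\end{align*}
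The functor $\Ext_A^d(M,-)$ is right exact, as $\pdim M\leq d$, and it vanishes on the injective module $eA$. Applied to a presentation $(eA)^m\to A\to\oA\to0$, it gives $\Ext_A^d(M,A)\cong\Ext_A^d(M,\oA)$. Hence $F^0\cong G^0$.

\emph{Induction step.} Now use \eqref{eq:sequence} as a projective resolution of $\nu P$. Since $\Hom_A(Q^i,\oA)=0$ for all $i$, we have $\Ext_A^j(\nu P,\oA)=0$ for $j<d$. Every injective module lies in $\add\nu P$. Therefore $G^{n+1}$, like $F^{n+1}$, vanishes on injective modules for all $n\geq0$. An exact sequence $0\to M\to I\to N\to0$ with $I$ injective thus gives exact sequences
\begin{gather*}
F^n(I)\to F^n(N)\to F^{n+1}(M)\to0,\\
G^n(I)\to G^n(N)\to G^{n+1}(M)\to0.
\end{gather*}
So a natural isomorphism $F^n\cong G^n$ induces an isomorphism $F^{n+1}(M)\cong G^{n+1}(M)$. This is natural in $M$, because every map $M\to M'$ extends to a map between the chosen short exact sequences.
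\end{proof}

The proof of Theorem \ref{thm:A} is complete. The same argument works without finite global dimension, for the \emph{minimal Auslander--Gorenstein algebras} of \cite{IS}. As in \cite{CIM}, we allow $d=1$.

\begin{proposition}\label{prop:gorenstein}
Suppose that $\idim A\leq d\leq\domdim A$ for an integer $d\geq1$. Then the isomorphisms of Theorem \ref{thm:duality} hold for all modules $M$ of finite projective dimension.
\end{proposition}

\begin{proof}
Once \eqref{eq:sequence} is available, the global dimension enters the proof of Theorem \ref{thm:duality} only through the inequality $\pdim M\leq d$. If $M\neq0$ has finite projective dimension $p$, then $\Ext_A^p(M,-)$ is non-zero and right exact. So $\Ext_A^p(M,A)\neq0$, and $p\leq\idim A\leq d$. By \eqref{eq:sequence}, injective modules have finite projective dimension. Hence $I$ and $N$ in the induction step have finite projective dimension whenever $M$ does, and the induction stays within this class of modules.
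\end{proof}

This recovers the Auslander--Buchsbaum formula in the generality of \cite{CIM}.

\begin{corollary}\label{cor:AB}
Suppose that $\idim A\leq d\leq\domdim A$ for an integer $d\geq1$. If $M$ has finite projective dimension and is not projective-injective, then $\pdim M+\domdim M=d$.
\end{corollary}

\begin{proof}
Since $P$ is a projective generator, $\add(P/PfA)=\add\uA$. By Proposition \ref{prop:gorenstein}, $\Ext_A^n(\uA,M)\neq0$ if and only if $\Ext_A^{d-n}(M,\oA)\neq0$. By Theorem \ref{thm:dimensions}, the least $n$ with the first property is $\domdim M$, and the least $n$ with the second is $d-\pdim M$.
\end{proof}

\begin{remark}\label{rem:tau}
Let $A$ be a basic higher Auslander algebra of global dimension $d$, and let $\tau_d=\tau\Omega^{d-1}$. Since $\pdim\uA\leq d$, we have $\tau_d(\uA)\cong D\Ext_A^d(\uA,A)$. Theorem \ref{thm:duality} for $n=d$ and $M=A$ identifies this with $\Hom_A(A,\oA)\cong\oA$, and the identification is $A$-linear by naturality. This is the formula $\tau_d(\uA)\cong\oA$ on which the proof in \cite{CM} rests.
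\end{remark}

\section{Examples}

The following example illustrates the sequence \eqref{eq:sequence} and shows why the module $P$ is needed when $A$ is not basic.

\begin{example}\label{ex:nonbasic}
Consider the path algebra of the quiver $1\to2\to3$ modulo the path of length two. Let $S_i$ be its simple modules and $P_i$ their projective covers. The modules $P_1$ and $P_2$ are injective, $P_3=S_3$, and the remaining indecomposable injective module is $S_1$. The exact sequence
\[
0\to P_3\to P_2\to P_1\to S_1\to0
\]
shows that this is a higher Auslander algebra of global dimension $2$. Up to split summands it is the sequence \eqref{eq:sequence}. The stable module is $S_1$ and the costable module is $S_3$.

Now let $A$ be the Morita equivalent algebra whose regular module is $P_1^2\oplus P_2\oplus P_3$, with the same names for corresponding modules. Then $\uA\cong S_1^2$ and $\oA\cong S_3$. The module $M=S_1$ is not projective-injective, and
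\[
\dim_K\Hom_A(\uA,M)=2,\qquad \dim_K\Ext_A^2(M,\oA)=1.
\]
So the duality fails with $\uA$. Lemma \ref{lem:sequence} gives $P=P_1\oplus P_2^2\oplus P_3$, and Theorem \ref{thm:duality} holds with $P/PfA\cong S_1$.
\end{example}

\begin{remark}\label{rem:sharp}
Let $A$ be any higher Auslander algebra of global dimension $d$. Suppose that $\Hom_A(\uA,M)\cong D\Ext_A^d(M,\oA)$ for all $M$ that are not projective-injective. By Lemma \ref{lem:basic}(1), this applies to every simple $\uA$-module $S$. Theorem \ref{thm:duality} then gives $\dim_K\Hom_A(\uA,S)=\dim_K\Hom_A(P/PfA,S)$. So the projective $\uA$-modules $\uA$ and $P/PfA$ have isomorphic tops and are isomorphic. Hence, whenever the duality is true with $\uA$, it is the statement of Theorem \ref{thm:duality}.
\end{remark}

\end{document}
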